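\documentclass[conference]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ot}{\otimes}
\newcommand{\dg}{\unrhd}
\newcommand{\aQ}{\widetilde{\mathrm{Q}}}
\newcommand{\aSR}{\widetilde{\mathrm{SR}}}
\newcommand{\fix}{\mathrm{fix}}
\newcommand{\free}{\mathrm{free}}
\DeclareMathOperator{\Det}{Det}
\DeclareMathOperator{\SL}{SL}

\begin{document}
\title{Generic qubit and qutrit tensors attain\\the slice rank bound in characteristic two}
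\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The asymptotic subrank of a tensor measures how large a diagonal can be extracted from its Kronecker powers.
The asymptotic slice rank bounds it from above, and a basic open question is whether this bound is attained.
Strassen showed in 1991 that the answer is yes for tight tensors, using a continuous symmetry that generic tensors lack.
We show that in characteristic two the bound is attained by very general tensors of every order, in every format whose smallest side is at most three.
The proof rests on a new inequality that holds at all points of the asymptotic spectrum and comes from a wildly ramified cover of the line.
We do not settle the question over the complex numbers, or for formats in which every side is at least four.

Our results are the following.
\begin{itemize}
\item In characteristic two, a $2\times\dots\times2$ tensor with nonzero Cayley determinant has \emph{asymptotic subrank~$2$}, and a very general $3\times\dots\times3$ tensor has \emph{asymptotic subrank~$3$}. The general lower bounds known before tend to~$1$ as the order grows.
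\item An \emph{orbit-counting inequality}: in characteristic~$p$, a tensor with a permutation symmetry of order~$p$ asymptotically contains its fixed part together with $p$ copies of its free part.
\item In characteristic two, a $3\times3\times3$ tensor has asymptotic subrank~$3$ \emph{if and only if it is semistable}.
\item In characteristic~$p$, tensors invariant under a regular action of a finite $p$-group have full asymptotic subrank, subject to one linear non-vanishing condition.
\item Over the complex numbers, the \emph{quantum functionals are minimal} on tensors that are tight over a finite abelian group and on all semistable $3\times3\times3$ tensors.
\end{itemize}
\end{abstract}

\section{Introduction}\label{sec:intro}
When a cyclic group of prime order~$p$ acts on a set of size~$n$, every orbit is either a fixed point or a free orbit. Counting orbits gives
\begin{equation}\label{eq:count}
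 n=n_{\fix}+p\,n_{\free}.
\end{equation}
Applied to ordered pairs, this reads $n^2=n+2\binom n2$.
Tensors can be seen as a generalization of finite sets, with the unit tensor $\langle n\rangle=\sum_{i=1}^n e_i\ot\dots\ot e_i$ playing the part of a set of size~$n$.
The role of cardinality is then taken by the points of Strassen's asymptotic spectrum.
A tensor with a cyclic symmetry still has a fixed part and a free part, but the two are linked by further entries, so there is no evident reason for~\eqref{eq:count} to carry over.

We prove that in characteristic~$p$ it does carry over, as an inequality.
The Kronecker square of any tensor has a symmetry of order two, so in characteristic two the inequality says something about tensors that have no symmetry of their own.
For sides of length two and three it becomes a closed recursion, and solving the recursion determines the asymptotic subrank.

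Section~\ref{sec:intro-main} describes the problem and our answer.
Section~\ref{sec:intro-ineq} states the inequality, and Section~\ref{sec:intro-appl} lists further consequences.
Section~\ref{sec:outlook} explains where the method stops.

\subsection{Generic tensors attain the slice rank bound}\label{sec:intro-main}
Let $t\in\FF^{n_1}\ot\dots\ot\FF^{n_d}$ be a tensor of order $d\ge3$ over an algebraically closed field~$\FF$.
We write $t\ge s$, and call $s$ a \emph{restriction} of~$t$, if $s$ arises from~$t$ by applying a linear map on each leg.
The \emph{subrank} $\mathrm{Q}(t)$ is the largest~$r$ with $t\ge\langle r\rangle$, and the \emph{asymptotic subrank} is
\[
 \aQ(t)=\lim_{N\to\infty}\mathrm{Q}(t^{\ot N})^{1/N}.
\]
Tao's slice rank~\cite{Tao16} is at least the subrank, so the asymptotic slice rank satisfies
\begin{equation}\label{eq:chain}
 \aQ(t)\le\aSR(t)\le\min\nolimits_j n_j.
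\end{equation}

The middle term is well understood over~$\CC$.
Christandl, Vrana and Zuiddam~\cite{CVZ} constructed the quantum functionals~$F_\theta$, showed that they are points of the asymptotic spectrum, and proved that $\aSR=\min_\theta F_\theta$.
Sakabe, Do\u{g}an and Walter~\cite{SDW} identified them with Strassen's support functionals and derived a formula for $\aSR$ in terms of vertex covers.
Subsequent work treats the boundary of this family~\cite{ALP}, higher orders~\cite{BCFLN}, and the topology of the spectrum~\cite{VZ}.
Further spectral points, built from Euclidean geometry, have been announced together with a lower bound for matrix multiplication; see~\cite{OAI-euclid} and the account in~\cite{BT}.

Much less is known about the left-hand side of~\eqref{eq:chain}.
By Strassen's duality~\cite{Str88}, $\aQ(t)$ is the smallest value of a spectral point at~$t$.
To ask whether $\aQ=\aSR$ over~$\CC$ is therefore to ask whether the quantum functionals account for the bottom of the spectrum.
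Strassen~\cite{Str91} proved equality for \emph{tight} $3$-tensors, whose support lies in an equation $\alpha+\beta+\gamma=0$ for some injective labelling of the bases by integers.
Such a tensor is fixed by a nontrivial one-parameter group, and the proof depends on this.

For a generic $n\times\dots\times n$ tensor the two sides are far apart in the literature.
Its subrank has order $n^{1/(d-1)}$~\cite{DMZ}.
Restricting to matrices on pairs of legs and recombining them gives $\aQ\ge n^{2/d}$~\cite{Str88,VC}.
The gap theorem of~\cite{CGZ} gives $\aQ\ge d/(d-1)^{(d-1)/d}$.
For fixed~$n$ these bounds tend to~$1$ as~$d$ grows, while the upper bound stays at~$n$.
We are not aware of an earlier determination of the generic asymptotic subrank in format $3\times3\times3$, over any field.

Call a tensor \emph{very general} if it avoids a certain countable union of proper subvarieties defined over the prime field.
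Tensors with algebraically independent entries are very general.

\begin{thm}\label{thm:main}
Let $\FF$ have characteristic two, let $d\ge3$, and suppose that $\min_j n_j\le3$.
Then a very general tensor $t\in\FF^{n_1}\ot\dots\ot\FF^{n_d}$ satisfies
\[
 \aQ(t)=\aSR(t)=\min\nolimits_j n_j.
\]
The same holds in characteristic three if $\min_j n_j\le2$.
\end{thm}

For $2\times\dots\times2$ tensors in characteristic two, one quadratic condition suffices.
Writing $\bar\imath$ for the complement of a binary word~$i$, let
\begin{equation}\label{eq:det}
 \Det(t)=\sum_{i\in\{0,1\}^{d-1}}t_{i,0}\,t_{\bar\imath,1}.
\end{equation}
This is Cayley's first hyperdeterminant, whose signs disappear in characteristic two.
We show that $\aQ(t)=2$ whenever $\Det(t)\ne0$.
This covers all orbits off one quadric, a family with at least $2^d-3d-1$ moduli.

\subsection{An orbit-counting inequality for spectral points}\label{sec:intro-ineq}
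Let $t$ be an array with index sets $I_1,\dots,I_d$.
Suppose that a cyclic group $C=\langle\sigma\rangle$ of prime order~$p$ acts on each~$I_j$, and that $t$ is \emph{invariant}:
$t_{\sigma i_1,\dots,\sigma i_d}=t_{i_1,\dots,i_d}$.
The \emph{fixed part} $t^{\fix}$ is the subarray on the fixed indices.
The \emph{free part} $t^{\free}$ is indexed by the free orbits $O_j\subseteq I_j$ and has entries
\begin{equation}\label{eq:free}
 t^{\free}_{O_1,\dots,O_d}=\sum_{i_1\in O_1}\cdots\sum_{i_{d-1}\in O_{d-1}}t_{i_1,\dots,i_{d-1},i_d},
\end{equation}
where $i_d$ is any element of~$O_d$.

\begin{thm}[Orbit-counting inequality]\label{thm:orbit}
Let $\FF$ have characteristic~$p$ and let $t$ be $C$-invariant.
Then every spectral point~$\phi$ satisfies
\[
 \phi(t)\ge\phi(t^{\fix})+p\,\phi(t^{\free}).
\]
\end{thm}

For a unit tensor this is the identity~\eqref{eq:count}.
To prove it, we use the symmetry to spread $t$ over a cover of the line that is wildly ramified at one point.
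Away from that point every fibre is a copy of~$t$.
At the point itself $\sigma$ acts trivially to first order, and the fixed and free parts separate.
What results is a degeneration that consumes a truncated polynomial algebra of dimension~$m$ and returns algebras of dimensions $m$ and~$pm$.
A spectral point allows us to divide out these auxiliary factors.

Several ingredients are classical.
The splitting of invariants into norms and a fixed part is the Tate construction, familiar from Smith theory and from the Frobenius functor of tensor categories~\cite{Ostrik}.
The cover is of Artin--Schreier type~\cite{Serre}.
Degenerations of polynomial multiplication go back to Strassen~\cite{Str87,Str91}, and comparing the value of a spectral point on polynomial multiplication at different sizes is also central to the recent bound $\omega\le9/4$~\cite{OAI-94}.
We use no result of the latter work.

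\subsection{Applications}\label{sec:intro-appl}

\paragraph*{Tensors of format $3\times3\times3$}
A tensor is \emph{semistable} if the closure of its orbit under the special linear groups does not contain zero.
In the smallest cubic format with moduli, we can remove the genericity assumption altogether.

\begin{thm}\label{thm:333}
In characteristic two, a $3\times3\times3$ tensor has asymptotic subrank~$3$ if and only if it is semistable.
\end{thm}

A general tensor of this format has a closed orbit and a finite stabilizer.
It therefore does not degenerate to any semistable tight tensor, and Strassen's theorem does not give this result.

\paragraph*{Symmetry under a $p$-group}
Iterating Theorem~\ref{thm:orbit} along a central series gives examples with arbitrarily long sides.

\begin{thm}\label{thm:pgroup}
Let $\FF$ have characteristic~$p$, let $P$ be a finite $p$-group, and let $f\colon P^{d-1}\to\FF$ have nonzero sum.
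Then the tensor with entries $f(g_d^{-1}g_1,\dots,g_d^{-1}g_{d-1})$, for $g_j\in P$, has asymptotic subrank~$|P|$.
\end{thm}

\paragraph*{Complex tensors}
In characteristic zero all ramification is tame, and we obtain a weaker statement.
Let $a_m$ denote the multiplication tensor of $\CC[x]/(x^m)$.
For a finite abelian group~$\Gamma$, call a $3$-tensor \emph{$\Gamma$-tight} if its index sets are subsets of~$\Gamma$ and its support lies in $\alpha+\beta+\gamma=0$.
The nonzero entries may be arbitrary.

\begin{thm}\label{thm:complex}
Let $t\ne0$ be a complex $3$-tensor.
Suppose that $t$ is $\Gamma$-tight for a product $\Gamma$ of $r$ finite cyclic groups, or that $t$ is semistable of format $3\times3\times3$ and $r=1$.
\begin{enumerate}[(a)]
\item The ratio $\aQ(t\ot a_m^{\ot r})/\aSR(t\ot a_m^{\ot r})$ tends to~$1$ as $m\to\infty$.
\item If a spectral point $\phi$ satisfies $\phi\le F_\theta$ on all tensors, then $\phi(t)=F_\theta(t)$.
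\end{enumerate}
\end{thm}

\subsection{Outlook}\label{sec:outlook}
The general question remains open.
The free part of the $p$-th power of a tensor with sides~$n$ has sides $(n^p-n)/p$.
For $n\ge2$ this is at most~$n$ exactly when $(p,n)$ is $(2,2)$, $(2,3)$ or $(3,2)$, and these are the cases that Theorem~\ref{thm:main} uses.
Theorem~\ref{thm:orbit} holds in all formats, but in the other cases it leads to larger tensors and the recursion does not close.
The first open cubic case in characteristic two is $4\times4\times4$.

Over~$\CC$, the next step would be to remove the factor $a_m^{\ot r}$ from Theorem~\ref{thm:complex}(a).
This would determine the asymptotic subrank of every semistable complex $3\times3\times3$ tensor.

\subsection{Organization of the paper}
Section~\ref{sec:prelim} collects the facts on degenerations and spectral points that we need.
Section~\ref{sec:orbit} proves Theorem~\ref{thm:orbit}, and Section~\ref{sec:generic} deduces Theorem~\ref{thm:main} from it.
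Section~\ref{sec:appl} proves Theorems~\ref{thm:333}, \ref{thm:pgroup} and~\ref{thm:complex}.

\section{Preliminaries}\label{sec:prelim}
Throughout, $\FF$ is algebraically closed and $d\ge3$.
An array $t$ with index sets $I_1,\dots,I_d$ is identified with the multilinear map $V_1\times\dots\times V_{d-1}\to V_d$, where $V_j=\FF^{I_j}$, given by
\[
 t(e_{i_1},\dots,e_{i_{d-1}})=\sum\nolimits_{i_d}t_{i_1,\dots,i_d}\,e_{i_d}.
\]
The symbol $\ot$ between two tensors denotes the Kronecker product.

\subsection{Spectral points and degenerations}
A \emph{spectral point} is a function $\phi$ from the $d$-tensors over~$\FF$ to $\mathbb{R}_{\ge0}$ that is monotone under restriction, additive under direct sum, multiplicative under Kronecker product, and satisfies $\phi(\langle1\rangle)=1$.
In particular, $\phi(t)\ge1$ for $t\ne0$.
We say that $t$ \emph{degenerates} to~$s$, and write $t\dg s$, if $s$ lies in the Zariski closure of the set of restrictions of~$t$.
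This relation is transitive.

\begin{thm}[Strassen~\cite{Str87,Str88}; see also~\cite{WZ}]\label{thm:strassen}
If $t\dg s$, then $\phi(t)\ge\phi(s)$ for every spectral point~$\phi$.
Moreover, $\aQ(t)=\min_\phi\phi(t)$ for every tensor~$t$.
\end{thm}

Suppose that each basis vector is given an integer weight, and let the weight of an entry be the sum of the weights of its $d$ indices.
If all nonzero entries of~$t$ have weight at least zero, then $t$ degenerates to its \emph{initial part}, the array of entries of weight zero.
To see this, multiply each basis vector by $\varepsilon$ to the power of its weight and let $\varepsilon\to0$.

\begin{lem}\label{lem:ideal}
Let $J_j\subseteq V_j$ be subspaces such that $t(v_1,\dots,v_{d-1})\in J_d$ whenever $v_j\in J_j$ for at least one~$j$.
Then $t$ degenerates to the direct sum of the induced maps on the subspaces~$J_j$ and on the quotients $V_j/J_j$.
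\end{lem}
\begin{proof}
Extend a basis of each~$J_j$ to a basis of~$V_j$.
Give weight $-1$ to the basis vectors of $J_1,\dots,J_{d-1}$, weight $d-1$ to those of~$J_d$, and weight~$0$ to all others.
Consider a nonzero entry with exactly $l$ inputs in the subspaces~$J_j$.
If its output is in~$J_d$, its weight is $d-1-l\ge0$, with equality only when all inputs are in the subspaces.
Otherwise $l=0$ by hypothesis, and the weight is zero.
The initial part is thus the stated direct sum.
\end{proof}

\subsection{Truncated polynomial algebras}
Let $a_m$ be the $d$-tensor of the map $(f_1,\dots,f_{d-1})\mapsto f_1\cdots f_{d-1}$ on $\FF[x]/(x^m)$.

\begin{lem}\label{lem:ratio}
For every spectral point~$\phi$ we have $\phi(a_m)\ge m/(d-1)$.
Consequently, for every integer $p\ge2$,
\[
 \sup_m\ \phi(a_{pm})/\phi(a_m)\ge p.
\]
\end{lem}
\begin{proof}
Give the input $x^i$ weight $(d-1)i^2$ and the output $x^l$ weight $-l^2$.
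A nonzero entry has $l=i_1+\dots+i_{d-1}$.
By Cauchy--Schwarz its weight is nonnegative, and it is zero exactly when $i_1=\dots=i_{d-1}$.
The initial part is therefore a unit tensor of size $\lceil m/(d-1)\rceil$, which proves the first claim.

Since $\phi(a_1)=1$, the product of the ratios $\phi(a_{p^{j+1}})/\phi(a_{p^j})$ over $0\le j<L$ is at least $p^L/(d-1)$.
One of them is thus at least $p\,(d-1)^{-1/L}$, and $L$ is arbitrary.
\end{proof}

\section{An orbit-counting inequality}\label{sec:orbit}
In this section $\FF$ has characteristic~$p$, and $t$ is invariant under $C=\langle\sigma\rangle$ as in Section~\ref{sec:intro-ineq}.
The group acts on each~$V_j$ by permuting the basis, and invariance says that the multilinear map~$t$ is $C$-equivariant.
For a free orbit~$O$ we write $e_O=\sum_{i\in O}e_i$.

Theorem~\ref{thm:orbit} will follow from an exact statement about degenerations.

\begin{prop}\label{prop:degen}
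For every $m\ge1$,
\[
 t\ot a_m\ \dg\ (t^{\fix}\ot a_m)\oplus(t^{\free}\ot a_{pm}).
\]
\end{prop}
\begin{proof}
We construct a family of tensors~$t_\varepsilon$, identify its general member with $t\ot a_m$, and degenerate its special member twice.

\emph{Step 1: the family.}
Let
\[
 R=\FF[u,x]/(x^p-u^{p-1}x-u).
\]
This ring is free over $\FF[u]$ with basis $1,x,\dots,x^{p-1}$.
Substituting $x+u$ for~$x$ leaves the defining polynomial unchanged, so $\sigma(x)=x+u$ and $\sigma(u)=u$ define an action of~$C$ on~$R$.
Its ring of invariants is $\FF[u]$.
Indeed, if $f$ has degree $l$ in~$x$, with $1\le l<p$ and leading coefficient~$c$, then the coefficient of $x^{l-1}$ in $\sigma f-f$ is $luc\ne0$.

Let $E_j=(V_j\ot_\FF R)^C$ be the invariants of the diagonal action.
Choose a representative $i_O$ in each free orbit $O\subseteq I_j$ and put
\[
 [O,f]=\sum_{b\in\ZZ/p}e_{\sigma^b i_O}\ot\sigma^b f\qquad(f\in R).
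\]
An invariant element is determined by its coordinates at the representatives, which are arbitrary, and at the fixed indices, which lie in $\FF[u]$.
Hence $E_j$ is a free $\FF[u]$-module, with basis consisting of the $[O,x^l]$ for $0\le l<p$ and the $e_i\ot1$ for fixed~$i$.
The $R$-multilinear extension of~$t$ is $C$-equivariant, so it restricts to an $\FF[u]$-multilinear map
\[
 E_1\times\dots\times E_{d-1}\to E_d.
\]

For $\varepsilon\in\FF$ let $B_\varepsilon=\FF[u]/((u-\varepsilon)^m)$.
Let $t_\varepsilon$ be the induced $\FF$-multilinear map on the spaces $E_j\ot_{\FF[u]}B_\varepsilon$.
As bases of these spaces we take the products of the above basis vectors with $(u-\varepsilon)^l$, for $0\le l<m$.
The entries of~$t_\varepsilon$ are then Taylor coefficients at~$\varepsilon$ of fixed polynomials in~$u$.
In particular, they are polynomials in~$\varepsilon$.

\emph{Step 2: the general member.}
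Let $\varepsilon\ne0$, so that $u$ is a unit of the local ring~$B_\varepsilon$.
The polynomial $x^p-u^{p-1}x-u$ has derivative $-u^{p-1}$ with respect to~$x$.
By Hensel's lemma it has a root $\xi\in B_\varepsilon$.
Substituting $\xi$ for~$x$ defines $B_\varepsilon$-linear maps
\[
 E_j\ot_{\FF[u]}B_\varepsilon\to V_j\ot_\FF B_\varepsilon,
\]
which commute with~$t$ because substitution is a ring homomorphism.
On a fixed index this map is the identity.
On a free orbit it is given by the Vandermonde matrix $\bigl((\xi+bu)^l\bigr)_{0\le b,l<p}$.
The differences of the nodes are nonzero scalar multiples of~$u$, so this matrix is invertible.
Thus $t_\varepsilon$ is isomorphic to $t\ot a_m$ for all $\varepsilon\ne0$, and
\begin{equation}\label{eq:first}
 t\ot a_m\dg t_0.
\end{equation}

\emph{Step 3: leading terms of the special member.}
The ring $S=R/u^mR$ has dimension $pm$.
In it $u$ and~$x$ are nilpotent, and $x^p=u(1+u^{p-2}x)$.
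So $S$ is local with maximal ideal generated by~$x$, and $S=\FF[x]/(x^{pm})$.
We also obtain
\begin{equation}\label{eq:wild}
 u\equiv x^p \pmod{x^{p+1}},\qquad \sigma x\equiv x\pmod{x^2}.
\end{equation}

The space $E_j/u^mE_j$ has a basis consisting of the elements $[O,x^l]$ with $0\le l<pm$ and $e_i\ot u^l$ with $i$ fixed and $0\le l<m$.
Consider their images in $V_j\ot S$.
By~\eqref{eq:wild}, the terms of lowest degree in~$x$ are
\begin{equation}\label{eq:leading}
 e_O\ot x^l\qquad\text{and}\qquad e_i\ot x^{pl},
\end{equation}
respectively.
We call this lowest degree the \emph{order} of the basis vector.
The vectors~\eqref{eq:leading} are linearly independent, so $E_j/u^mE_j$ embeds in $V_j\ot S$.
For the same reason, an element of $E_j/u^mE_j$ that is divisible by~$x^\nu$ in $V_j\ot S$ is a combination of basis vectors of order at least~$\nu$.
Its term of degree~$\nu$ is then the same combination of the leading terms of order~$\nu$.

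Under these embeddings, $t_0$ is the restriction to subspaces of the map $t\ot a_{pm}$, which respects degrees in~$x$.
Give each input basis vector minus its order as weight, and each output basis vector its order.
By the preceding paragraph, all nonzero entries of~$t_0$ have nonnegative weight, and the initial part is described as follows.
Let $G_j\subseteq V_j\ot S$ be the span of the vectors~\eqref{eq:leading}.
Then $t\ot a_{pm}$ maps $G_1\times\dots\times G_{d-1}$ into~$G_d$, and the resulting map~$g$ is the initial part.
Hence
\begin{equation}\label{eq:second}
 t_0\dg g.
\end{equation}

\emph{Step 4: separating the two parts.}
Let $J_j\subseteq G_j$ be spanned by the vectors $e_O\ot x^l$.
All coefficient vectors $e_O$ and~$e_i$ in~\eqref{eq:leading} are $C$-invariant, and $e_O=\sum_b\sigma^be_{i_O}$.
Suppose that one argument of~$t$ is some~$e_O$ and that the others are invariant.
By equivariance, the value has the form $\sum_b\sigma^bv$ with $v\in V_d$.
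The coordinate of such a vector at a fixed index~$i$ is $pv_i=0$, so it is a combination of the orbit sums of free orbits.
The subspaces $J_j$ therefore satisfy the hypothesis of Lemma~\ref{lem:ideal} for~$g$.

By~\eqref{eq:free},
\[
 t(e_{O_1},\dots,e_{O_{d-1}})=\sum\nolimits_{O_d}t^{\free}_{O_1,\dots,O_d}\,e_{O_d},
\]
so the map induced on the~$J_j$ is $t^{\free}\ot a_{pm}$.
The quotient $G_j/J_j$ has the basis $e_i\ot x^{pl}$ with $i$ fixed and $l<m$, so the map induced on the quotients is $t^{\fix}\ot a_m$.
Lemma~\ref{lem:ideal}, together with \eqref{eq:first} and~\eqref{eq:second}, completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:orbit}]
Apply $\phi$ to Proposition~\ref{prop:degen} and divide by $\phi(a_m)$:
\[
 \phi(t)\ge\phi(t^{\fix})+\phi(t^{\free})\,\frac{\phi(a_{pm})}{\phi(a_m)}.
\]
Now take the supremum over~$m$ and use Lemma~\ref{lem:ratio}.
\end{proof}

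\section{Generic tensors with a short side}\label{sec:generic}
Let $\FF$ have characteristic~$p$, and let $t$ be any tensor with index sets~$I_j$.
Its Kronecker power $t^{\ot p}$ has index sets $I_j^p$ and is invariant under the cyclic shift of words.
The fixed words are the constant ones.
The fixed part of $t^{\ot p}$ is thus the \emph{Frobenius twist} $t^{(p)}$, whose entries are the $p$-th powers of those of~$t$.
We denote the free part by
\[
 D(t)=(t^{\ot p})^{\free}.
\]
Theorem~\ref{thm:orbit} and multiplicativity give the following.

\begin{cor}\label{cor:power}
For every tensor~$t$ and every spectral point~$\phi$,
\[
 \phi(t)^p\ge\phi(t^{(p)})+p\,\phi(D(t)).
\]
\end{cor}

The entries of $D(t)$ are polynomials in the entries of~$t$ with coefficients in~$\FF_p$, so
\begin{equation}\label{eq:commute}
 D(t^{(p)})=D(t)^{(p)}.
\end{equation}
If $t$ has all sides equal to~$n$, then $D(t)$ has all sides equal to $n'=(n^p-n)/p$.
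By~\eqref{eq:free}, $D(\langle n\rangle)=\langle n'\rangle$.

For $p=2$, the free orbits correspond to the two-element subsets of~$I_j$.
An entry of $D(t)$ is the Cayley determinant~\eqref{eq:det} of the corresponding $2\times\dots\times2$ subarray of~$t$.

For $(p,n)=(2,3)$ and $(p,n)=(3,2)$ we have $n'=n$.
In these cases we fix a bijection between the free orbits and the original indices, the same on every leg.
Then $D$ is a self-map of $(\FF^n)^{\ot d}$ that fixes~$\langle n\rangle$, and we write $D^k$ for its $k$-th iterate.

\begin{thm}[Detailed version of Theorem~\ref{thm:main}]\label{thm:detailed}
Let $d\ge3$ and $t\in(\FF^n)^{\ot d}$.
\begin{enumerate}[(a)]
\item If $(p,n)=(2,2)$ and $\Det(t)\ne0$, then $\aQ(t)=2$.
\item If $(p,n)$ is $(2,3)$ or $(3,2)$, and $D^k(t)\ne0$, then
\[
 \aQ(t)\ge n^{1-p^{-k}}.
\]
In particular, $\aQ(t)=n$ if $D^k(t)\ne0$ for all~$k$.
\end{enumerate}
\end{thm}
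\begin{proof}
Fix a spectral point~$\phi$.
By Theorem~\ref{thm:strassen} and~\eqref{eq:chain}, it suffices to prove the lower bounds for $\phi(t)$.

(a) Let $c$ be the infimum of $\phi(s)$ over all $s\in(\FF^2)^{\ot d}$ with $\Det(s)\ne0$.
These tensors are nonzero, so $c\ge1$.
For such an~$s$, the tensor $D(s)$ is the nonzero scalar $\Det(s)$, and $\Det(s^{(2)})=\Det(s)^2\ne0$.
Corollary~\ref{cor:power} gives $\phi(s)^2\ge c+2$.
Hence $c^2\ge c+2$, and so $c\ge2$.

(b) Let $U_k=\{s:D^k(s)\ne0\}$, and let $c_k$ be the infimum of~$\phi$ on~$U_k$.
Then $c_0\ge1$.
Since $D(0)=0$, we have $U_k\subseteq U_{k-1}$.
If $s\in U_k$, then $D(s)\in U_{k-1}$, and $s^{(p)}\in U_k\subseteq U_{k-1}$ by~\eqref{eq:commute}.
In both cases $1+p=n^{p-1}$, so Corollary~\ref{cor:power} gives
\[
 c_k^{\,p}\ge(1+p)\,c_{k-1}=n^{p-1}c_{k-1}.
\]
By induction, $c_k\ge n^{1-p^{-k}}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
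Let $n=\min_jn_j$.
The case $n=1$ is trivial.
Otherwise let $s$ be the leading $n\times\dots\times n$ subarray of~$t$, so that $\aQ(t)\ge\aQ(s)$.
The polynomial maps $\Det$ and~$D^k$ are defined over the prime field, and they do not vanish at~$\langle n\rangle$.
For very general~$t$ they therefore do not vanish at~$s$, and Theorem~\ref{thm:detailed} gives $\aQ(s)=n$.
The claim follows from~\eqref{eq:chain}.
\end{proof}

\begin{rem}
The same restriction argument applies in every format.
In characteristic two, a single nonzero $2\times\dots\times2$ Cayley minor forces $\aQ(t)\ge2$.
A very general tensor whose sides are all at least three has $\aQ(t)\ge3$, whatever its order.
\end{rem}

\section{Applications and connections}\label{sec:appl}

\subsection{Tensors of format \texorpdfstring{$3\times3\times3$}{3x3x3}}
Index the bases by $\ZZ/3$.
For $a,b,c\in\FF$, the \emph{Hesse tensor} $h_{a,b,c}$ is
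\begin{align*}
 \sum_{i\in\ZZ/3}\bigl(a\,e_i\ot e_i\ot e_i&+b\,e_i\ot e_{i+1}\ot e_{i+2}\\
 &+c\,e_i\ot e_{i+2}\ot e_{i+1}\bigr).
\end{align*}
Its support lies in $\alpha+\beta+\gamma=0$.
The next lemma is classical over~$\CC$; see~\cite{Nurmiev}.
We give a proof that also works in characteristic two.

\begin{lem}\label{lem:hesse}
If the characteristic of~$\FF$ is not three, then every semistable $3\times3\times3$ tensor degenerates to a nonzero Hesse tensor.
\end{lem}
\begin{proof}
Let $G=\SL_3\times\SL_3\times\SL_3$ act on $V=(\FF^3)^{\ot3}$, and let $\zeta$ be a primitive cube root of unity.
A Hesse tensor is fixed by the shift $e_i\mapsto e_{i+1}$ and by the map $e_i\mapsto\zeta^ie_i$, each applied on all three legs.
These two maps act irreducibly on~$\FF^3$, so the stabilizer lies in no proper parabolic subgroup of~$G$.
By Kempf's theorem~\cite{Kempf}, the stabilizer of a vector with non-closed orbit under a semisimple group does lie in such a subgroup.
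Hence every Hesse tensor has a closed orbit, and the nonzero ones are semistable.

On each leg, the determinant of a linear combination of the slices of $h_{a,b,c}$ is the cubic
\[
 (a^3+b^3+c^3)\,y_0y_1y_2-abc\,(y_0^3+y_1^3+y_2^3).
\]
It is smooth for general $a,b,c$, and a smooth plane cubic has only finitely many projective automorphisms.
So some point of $\PP(V)$ has a finite stabilizer, and general orbits have dimension~$24$.
The projective quotient $Y=\PP(V)^{\mathrm{ss}}/\!\!/G$ is therefore irreducible of dimension at most $26-24=2$.

The plane of Hesse tensors maps to~$Y$ by homogeneous polynomials with no common zero.
This map is finite, and hence surjective.
For a semistable~$t$, there is thus a nonzero Hesse tensor~$h$ on which all invariants take the same values as on~$t$.
The orbit closures of $t$ and~$h$ then meet.
As the orbit of~$h$ is closed, $t\dg h$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:333}]
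If $t$ is not semistable, the slice rank of $t^{\ot N}$ is at most $(3-\delta)^N$ for some $\delta>0$ by~\cite[Sec.~4]{BCC}, so $\aQ(t)<3$.
For the converse, Lemma~\ref{lem:hesse} reduces us to a nonzero Hesse tensor~$h$.

We compute $D(h)$, labelling each two-element subset of $\ZZ/3$ by the missing element.
Suppose that two points of the plane $\alpha+\beta+\gamma=0$ differ in all three coordinates.
Their difference consists of three nonzero residues with sum zero, so it is $\pm(1,1,1)$.
The entries of~$h$ are constant along lines in this direction.
The box spanned by the two points is labelled by the third point of their line, and each point of the plane arises from exactly one such pair.
It follows that $D(h)=h^{(2)}$.
This is again a nonzero Hesse tensor, so no iterate of~$D$ vanishes at~$h$.
Theorem~\ref{thm:detailed}(b) gives $\aQ(h)=3$.
\end{proof}

\subsection{Symmetry under a \texorpdfstring{$p$}{p}-group}
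Let a finite group~$P$ act freely on the index sets of~$t$ and leave $t$ invariant.
Define $t/P$ by formula~\eqref{eq:free}, with $P$-orbits in place of $C$-orbits.

\begin{prop}\label{prop:pgroup}
If $\FF$ has characteristic~$p$ and $P$ is a $p$-group, then $\phi(t)\ge|P|\,\phi(t/P)$ for every spectral point~$\phi$.
\end{prop}
\begin{proof}
We use induction on~$|P|$, the trivial group being clear.
Let $C\le P$ be a central subgroup of order~$p$.
It has no fixed indices, so Theorem~\ref{thm:orbit} gives $\phi(t)\ge p\,\phi(t/C)$.
The group $P/C$ acts freely on the sets of $C$-orbits and leaves $t/C$ invariant.
Since $(t/C)/(P/C)=t/P$, the induction hypothesis finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pgroup}]
The tensor~$t$ in the statement is invariant under left multiplication, and $t/P$ is the nonzero scalar $\sum f$.
Thus $\phi(t)\ge|P|$ for all~$\phi$.
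Theorem~\ref{thm:strassen} and~\eqref{eq:chain} give $\aQ(t)=|P|$.
\end{proof}

\subsection{Complex tensors and the quantum functionals}
We now take $\FF=\CC$ and $d=3$, and view tensors as trilinear forms.
The tensor $a_m$ is then the form that sends $(f,g,h)$ to the coefficient of $x^{m-1}$ in $fgh$.

For a probability vector $\theta=(\theta_1,\theta_2,\theta_3)$ and an array~$s$, let
\[
 \rho^\theta(s)=\max_P\ 2^{\sum_i\theta_iH(P_i)}.
\]
Here $P$ ranges over the probability distributions on the support of~$s$, the $P_i$ are its marginals, and $H$ is the Shannon entropy.
We use three published results.
\begin{enumerate}[(i)]
\item The quantum functionals are spectral points, and $\aSR=\min_\theta F_\theta$~\cite{CVZ}.
\item $F_\theta(s)$ is the minimum of $\rho^\theta(s)$ over all choices of bases~\cite{SDW}. In particular, $F_\theta\le\rho^\theta$.
\item Call $s$ tight if its index sets have injective labellings by vectors in some $\ZZ^r$ whose sum is constant on the support. Then
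\[
 \aQ(s)=\max_P\min_i2^{H(P_i)}=\min_\theta\rho^\theta(s)
\]
by~\cite{Str91}.
\end{enumerate}

The following is the tame counterpart of Proposition~\ref{prop:degen}.

\begin{prop}\label{prop:tame}
Let $t\ne0$ be $\Gamma$-tight for $\Gamma=\prod_{j=1}^r\ZZ/q_j$, and let $m\ge3$.
Then $t\ot a_m^{\ot r}$ degenerates to a tight tensor~$s_m$ such that, for all~$\theta$,
\[
 \rho^\theta(s_m)\ge F_\theta(t)\,F_\theta(a_{m-2})^r.
\]
\end{prop}
\begin{proof}
Represent the elements of~$\Gamma$ by integer vectors with $0\le\alpha_j<q_j$.
On the support of~$t$, the numbers $\kappa_j=(\alpha_j+\beta_j+\gamma_j)/q_j$ lie in $\{0,1,2\}$.
The tensor $a_m^{\ot r}$ belongs to the algebra $A=\CC[x_1,\dots,x_r]/(x_1^m,\dots,x_r^m)$.
For $\varepsilon\ne0$, the unit $\varepsilon+x_j$ has a $q_j$-th root $\eta_j\in A$.

On each leg of $t\ot a_m^{\ot r}$, multiply the copy of~$A$ with index~$\alpha$ by $\prod_j\eta_j^{\alpha_j}$.
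This is an invertible change of basis.
In the block $(\alpha,\beta,\gamma)$ it multiplies the product $fgh$ by $\prod_j(\varepsilon+x_j)^{\kappa_j}$.
Let $s_m$ be the limit as $\varepsilon\to0$.
In the monomial bases, its entry at $((\alpha,k),(\beta,l),(\gamma,n))$ is $t_{\alpha\beta\gamma}$ if
\[
 k_j+l_j+n_j+\kappa_j=m-1\quad\text{for all }j,
\]
and zero otherwise.
The labels $(\alpha_j+q_jk_j)_j$, and likewise on the other legs, are injective.
Their sum on the support is $(q_j(m-1))_j$, so $s_m$ is tight.

Draw $(\alpha,\beta,\gamma)$ from a distribution~$P$ on the support of~$t$.
Independently for each~$j$, draw $(k_j,l_j,n_j')$ from a distribution~$P'$ on the support of $a_{m-2}$, and set $n_j=n_j'+2-\kappa_j$.
This gives a distribution on the support of~$s_m$.
Its first two marginals have entropies $H(P_i)+rH(P_i')$.
For the third marginal,
\[
 H(\gamma,n)\ge H(\gamma)+H(n\mid\alpha,\beta,\gamma)=H(P_3)+rH(P_3').
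\]
Hence $\rho^\theta(s_m)\ge\rho^\theta(t)\,\rho^\theta(a_{m-2})^r$, and (ii) gives the claim.
\end{proof}

\begin{lem}\label{lem:slow}
$F_\theta(a_{m-2})/F_\theta(a_m)\to1$ as $m\to\infty$, uniformly in~$\theta$.
\end{lem}
\begin{proof}
The form $a_m$ is symmetric, so we may assume $\theta_3\ge1/3$.
Its entries with positive third index form a copy of $a_{m-1}$.
The remaining entries form a tensor of format $m\times m\times1$, on which $F_\theta$ is at most $m^{2/3}$.
A sum of two tensors is a restriction of their direct sum, so
\[
 F_\theta(a_{m-1})\le F_\theta(a_m)\le F_\theta(a_{m-1})+m^{2/3}.
\]
Finally, $F_\theta(a_m)\ge m/2$ by Lemma~\ref{lem:ratio}.
\end{proof}

\begin{lem}\label{lem:minimal}
If a spectral point satisfies $\phi\le F_\theta$, then $\phi(s)\ge\rho^\theta(s)$ for every tight tensor $s\ne0$.
\end{lem}
\begin{proof}
Let $P$ be a distribution on the support of~$s$, and put $h_i=H(P_i)$.
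Let $w_N$ be the Kronecker product of three identity matrices, where the $i$-th has size $\lceil2^{Nh_i}\rceil$ and lies on the two legs other than~$i$.
This is a matrix multiplication tensor, so it is tight, and
\[
 \phi(w_N)\le F_\theta(w_N)\le4\cdot2^{N\sum_i(1-\theta_i)h_i}.
\]
The tensor $s^{\ot N}\ot w_N$ is tight as well.
Take $P^{\ot N}$ on the first factor and the uniform distribution on the second.
All three marginals then have entropy at least $N(h_1+h_2+h_3)$.
By (iii) and Theorem~\ref{thm:strassen},
\[
 \phi(s)^N\phi(w_N)\ge2^{N(h_1+h_2+h_3)}.
\]
Letting $N\to\infty$ gives $\phi(s)\ge2^{\sum_i\theta_ih_i}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:complex}]
Suppose first that $t$ is $\Gamma$-tight.
By Proposition~\ref{prop:tame} and~(iii),
\[
 \aQ(t\ot a_m^{\ot r})\ge\aQ(s_m)\ge\min_\theta F_\theta(t)F_\theta(a_{m-2})^r.
\]
By (i), $\aSR(t\ot a_m^{\ot r})=\min_\theta F_\theta(t)F_\theta(a_m)^r$.
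Part~(a) now follows from Lemma~\ref{lem:slow} and~\eqref{eq:chain}.

For (b), Lemma~\ref{lem:minimal} gives
\begin{align*}
 \phi(t)F_\theta(a_m)^r&\ge\phi(t\ot a_m^{\ot r})\ge\phi(s_m)\\
 &\ge\rho^\theta(s_m)\ge F_\theta(t)F_\theta(a_{m-2})^r.
\end{align*}
Letting $m\to\infty$, we obtain $\phi(t)\ge F_\theta(t)$.

Now let $t$ be semistable of format $3\times3\times3$.
By Lemma~\ref{lem:hesse} it degenerates to a nonzero Hesse tensor~$h$, which is $\ZZ/3$-tight.
The quantum marginals of~$h$ commute with the irreducible unitary action used in that lemma, so they are maximally mixed.
Hence $F_\theta(h)=3=F_\theta(t)$ for all~$\theta$, and both statements pass from~$h$ to~$t$ by monotonicity.
\end{proof}

\end{document}
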